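\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}{\Large\bf Floquet Baxterisation from a single continuity equation}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The Floquet Baxterisation of Miao, Gritsev and Kurlov turns a solution of the Yang--Baxter equation into an integrable quantum circuit. We show that for unitary gates the Yang--Baxter equation need not be assumed. Away from a discrete set of parameter values, an analytic family of unitary gates is the Lax operator of a regular R matrix if and only if it satisfies the Sutherland equation, a linear continuity equation on three qudits. Neither difference form nor irreducibility is required. We also prove that the generalised Reshetikhin condition for a Hermitian family of Hamiltonians implies the Yang--Baxter equation of non-difference form. In the difference-form case we obtain a finite algebraic test for a single gate. Finally, we show that outside the difference form the Reshetikhin condition cannot be truncated at any finite order.

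\tableofcontents

\section{Introduction}

Integrable quantum circuits are among the few interacting discrete-time systems whose spectra and transport properties can be computed exactly. A general way to construct them was given by Miao, Gritsev and Kurlov \cite[Theorem 1]{MGK}. They proved that any solution of the Yang--Baxter equation yields periodic circuits of every depth that commute with a commuting family of inhomogeneous transfer matrices, and they named this procedure the Floquet Baxterisation.

The hypothesis of that theorem is a cubic functional equation in three spectral parameters. In practice one is given the gates and does not know whether an R matrix lies behind them. Finding a condition that decides this is one of the problems raised in the introduction of \cite{MGK}. Here we solve it for families of unitary gates and regular R matrices.

{\bf Summary of the main results.} Theorem~\ref{thm:main} replaces the Yang--Baxter equation in the Floquet Baxterisation by its first-order consequence, the Sutherland equation. For a family of unitary gates this is a \emph{linear} equation for one two-site operator. We prove that it is necessary and sufficient: the R matrix is constructed from the gates, and the conclusion holds for all circuit geometries defined in Sec.~\ref{sec:geometry}.

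Theorem~\ref{thm:resh} shows that the generalised Reshetikhin condition implies the Yang--Baxter equation for R matrices of non-difference form. The difference-form case was recently proved by Sanatani, Shiraishi and Ishii \cite{SSI}, who left this extension open. The theorem also treats a single gate, with no family given. For the difference form the resulting test is a finite system of polynomial equations (Corollary~\ref{cor:gate}).

One would like such a finite test in general, obtained by imposing the Reshetikhin condition only up to some fixed order in the spectral parameter. Theorem~\ref{thm:nogo} shows that no order is enough.

We fix the notation in Sec.~\ref{sec:YB} and discuss earlier work in Sec.~\ref{sec:overview}. The positive results are proved in Sec.~\ref{sec:FB}, and the counterexample is given in Sec.~\ref{sec:example}.

\section{The Yang--Baxter and Sutherland equations}
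\label{sec:YB}

Let $V$ and $W$ be finite-dimensional Hilbert spaces, and let $P$ denote the permutation of two tensor factors. Spectral parameters are real, ``analytic'' means real analytic, and a subset of an open interval $I$ is \emph{discrete} if it has no accumulation point in $I$.

An \emph{R matrix} is an analytic family of invertible operators on $V\otimes V$ satisfying the Yang--Baxter equation
\begin{equation}\label{eq:YBE}
R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v).
\end{equation}
It is \emph{regular} if $R(v,v)=P$, and of \emph{difference form} if it depends only on $u-v$. We write $S=PR$. The \emph{density} $h$ of a regular R matrix is defined by
\[
S(u,v)=1-\ii(u-v)h(v)+O\big((u-v)^2\big).
\]
It is Hermitian when $R$ is unitary.

For an operator $L$ on $V\otimes W$, let $L_j$ act on the $j$th copy of $V$ and on a common copy of $W$. A family $L(u)$ is a \emph{Lax operator} of $R$ if
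\begin{equation}\label{eq:RLL}
S_{12}(u,v)L_1(u)L_2(v)=L_1(v)L_2(u)S_{12}(u,v).
\end{equation}
Eq.~\eqref{eq:YBE} says that $R(\,\cdot\,,w)$ is a Lax operator for each $w$. If $R$ is regular, differentiating \eqref{eq:RLL} at $u=v$ gives the \emph{Sutherland equation} \cite{Sutherland}
\begin{equation}\label{eq:S}
\ii\,[h_{12},L_1L_2]=L_1'L_2-L_1L_2' .
\end{equation}
For unitary $L$ we write $L'=-\ii kL$ with $k$ Hermitian, and \eqref{eq:S} becomes
\begin{equation}\label{eq:cont}
L_1L_2\,h_{12}\,(L_1L_2)^{-1}-h_{12}=k_1-L_1k_2L_1^{-1}.
\end{equation}
This is a continuity equation: when a $W$ line crosses the $V$ lines, the density $h$ changes by the lattice gradient of a current $k$. It makes sense for a single operator $L$, with $h$ and $k$ as unknowns.

On a ring of $\ell$ copies of $V$ we put $h_j=h_{j,j+1}$ and
\[
H(u)=\sum_{j}h_j(u),\qquad Q(u)=H'(u)+\ii\sum_j[h_j(u),h_{j+1}(u)].
\]
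The \emph{generalised Reshetikhin condition} \cite{Links,dL} is
\begin{equation}\label{eq:R}
[H(u),Q(u)]=0\quad\text{for all $u$ and all large $\ell$.}
\end{equation}
For constant $h$ it is equivalent to the usual Reshetikhin condition \cite{KS,SSI}, namely that
\begin{equation}\label{eq:R0}
\big[h_{12}+h_{23},[h_{12},h_{23}]\big]=r_{12}-r_{23}\quad\text{for some }r\in\End(V\otimes V).
\end{equation}

\section{Overview of earlier work}
\label{sec:overview}

\subsection{Integrable circuits}

Brick-wall circuits built from an R matrix go back to the light-cone lattice of Destri and de Vega \cite{DdV}, and were developed as integrable Trotterisations in \cite{VZP}. Ref.~\cite{MGK} extended the construction to any depth, without regularity or difference form. Paletta, Duh, Pozsgay and Zadnik \cite{PDPZ} treated circuits that apply a Yang--Baxter gate once to each bond in an arbitrary order. These works all start from an R matrix. In the other direction, \v{Z}nidari\v{c}, Duh and Zadnik \cite{ZDZ} matched $U(1)$-invariant two-qubit gates with known R matrices.

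\subsection{Criteria for Hamiltonians}

De Leeuw, Paletta, Pribytok, Retore and Ryan \cite{dL} classify regular R matrices by solving first \eqref{eq:R} and then the Sutherland equations. They check \eqref{eq:YBE} afterwards for each solution. Hokkyo \cite{Hokkyo} proved that \eqref{eq:R0}, and also its parametrised version, implies an infinite family of commuting charges.

Sanatani, Shiraishi and Ishii \cite{SSI} proved that \eqref{eq:R0} implies the existence of an entire regular R matrix of difference form whenever $H$ is diagonalisable. This is the result closest to ours. Their theorem allows non-Hermitian $h$ and is global in the spectral parameter, whereas ours are Hermitian and local. It does not cover non-difference form or a prescribed gate. Zhang \cite{Zhang} has developed a bootstrap for certain non-difference solutions, leaving sufficiency open. Failures of the three-site integrability test are known for non-Hermitian bosonic chains \cite{SS}.

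We use three ideas from this literature. The first is the boost operator \cite{Tetelman,Links}. The second is Hokkyo's use of the fact that $[H,[H,X]]=0$ implies $[H,X]=0$. The third is the analysis of the lowest-order defect of the Sutherland equation on a ring, as in \cite{SSI}. The main new step is to derive \eqref{eq:R} from \eqref{eq:S} for an arbitrary unitary family (Sec.~\ref{sec:StoR}).

\section{Floquet Baxterisation}
\label{sec:FB}

\subsection{Circuits of arbitrary geometry}
\label{sec:geometry}

Take a ring whose sites are labelled $V$ or $W$, each carrying the corresponding space. Fix $u_0$ and consider the gate
\[
U=L(u_0)P:\ W\otimes V\to V\otimes W .
\]
A \emph{circuit} is a finite sequence of steps. Each step is either a cyclic shift of the ring, or the gate $U$ applied to a bond whose current labels are $(W,V)$, which become $(V,W)$. The circuit is \emph{closed} if it restores the initial labels. The transfer matrix of a labelling is
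\[
T(u)=\Tr_a\prod_{m=1}^{\ell}\mathcal L_{a,m}(u),\qquad
\mathcal L_{a,m}(u)=\begin{cases}R_{a,m}(u,u_0)&\text{if $m$ has label }V,\\ L_{a,m}(u)&\text{if $m$ has label }W.\end{cases}
\]
The following is the standard argument of \cite{Baxter,MGK,PDPZ}. It needs neither unitarity nor regularity.

\begin{proposition}\label{prop:geom}
If $L$ is a Lax operator of $R$, then the operators $T(u)$ commute with each other and with every closed circuit.
\end{proposition}

\begin{proof}
By \eqref{eq:YBE} and \eqref{eq:RLL}, the invertible operator $R_{ab}(u,v)$ exchanges the monodromy matrices at $u$ and $v$. Hence $[T(u),T(v)]=0$. Eq.~\eqref{eq:RLL} at $v=u_0$ can be written as
\[
U\,L_{a,1}(u)R_{a,2}(u,u_0)=R_{a,1}(u,u_0)L_{a,2}(u)\,U .
\]
Together with the cyclicity of the trace, this shows that each step intertwines the transfer matrices of the old and the new labelling.
\end{proof}

Several kinds of gate are included by taking $W=\bigoplus_jW_j$ and $L=\bigoplus_jL^{(j)}$. In particular, the depth-$n$ Floquet operator of \cite[Theorem 1]{MGK} is a closed circuit for the periodic labelling $(V,W_2,\dots,W_n)$, with $u_0=u_1$ and $L^{(j)}(u)=R(u,u_j)$.

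If $W\cong V$, any circuit that applies $U$ once to each bond is also closed, whatever the order \cite{PDPZ}. Label a site $W$ if its right bond acts before its left bond, and $V$ otherwise. Then each gate meets the labels $(W,V)$, and each label changes twice.

\subsection{Floquet Baxterisation for unitary gates}

We now remove the assumption that an R matrix is given.

\begin{theorem}\label{thm:main}
Let $L(u)$, $u\in I$, be an analytic family of unitary operators on $V\otimes W$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $u$ outside a discrete set, the linear equation \eqref{eq:S} has a solution $h\in\End(V\otimes V)$.
\item[(b)] Every $u_0$ outside a discrete set has a neighbourhood on which $L$ is a Lax operator of a regular unitary R matrix.
\end{enumerate}
In this case, for such $u_0$, every closed circuit with gate $L(u_0)P$ commutes with the commuting family $T(u)$.
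\end{theorem}

For an analytic Hermitian family $h(u)$, call $u_0$ \emph{ordinary} if for every $\ell$ the number of distinct eigenvalues of $H(u)$ is constant near $u_0$. The spectral projections of $H(u)$ are then analytic at $u_0$. All but countably many points are ordinary, and all points are ordinary if $h$ is constant.

\begin{theorem}\label{thm:resh}
Let $h(u)$, $u\in I$, be an analytic family of Hermitian operators on $V\otimes V$.
\begin{enumerate}
\item[(i)] The family is the density of a regular unitary R matrix near every point of $I$ if and only if it satisfies \eqref{eq:R}. For constant $h$ the R matrix can be taken of difference form.
\item[(ii)] Suppose that \eqref{eq:R} holds and that $u_0$ is ordinary. Let $L_0$ be a unitary operator on $V\otimes W$ satisfying \eqref{eq:cont} with $h(u_0)$ and some $k$. Then this R matrix has an analytic unitary Lax operator near $u_0$ with $L(u_0)=L_0$.
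\end{enumerate}
\end{theorem}

Taking $h$ constant gives a finite criterion.

\begin{corollary}\label{cor:gate}
Let $U=L_0P$ be a unitary gate and $h$ a Hermitian operator on $V\otimes V$. Then $L_0=L(0)$ for a unitary Lax operator of a regular unitary difference-form R matrix with density $h$ if and only if \eqref{eq:cont} and \eqref{eq:R0} hold for some $k$ and $r$. In that case every closed circuit with gate $U$ commutes with the commuting family $T(u)$.
\end{corollary}

Thus the gates of a depth-$n$ circuit only have to satisfy these conditions with a common $h$. No R matrix relating the different gates is needed.

{\bf Remark.} Unitarity cannot be dropped from Theorem~\ref{thm:main}. Take $V=\C$, $W=\C^3$ and $L(u)=1+x(u)y(u)^{t}$, where $x=(1,u,u^2)^t$ and $y=(u^2,-2u,1)^t$. Since $y(u)^tx(v)=(u-v)^2$, the matrix $L$ is invertible and $[L,L']=0$, so \eqref{eq:S} holds. But $[L(u),L(v)]\ne0$ for $u\neq v$, so \eqref{eq:RLL} fails. Examples of this kind are classical \cite{Ascoli}.

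Regularity cannot be dropped either. For $W=\C$, the family $L(u)=\mathrm{diag}(1,e^{\ii u})$ is a Lax operator of $R=1$, but the diagonal entries of \eqref{eq:S} cannot be matched.

\subsection{From the Sutherland equation to the Reshetikhin condition}
\label{sec:StoR}

Fix a unitary $L$. We work on a half line of copies of $V$, and put
\[
\cA_r=\End(V_1\otimes\dots\otimes V_r),\qquad \cB_r=\cA_r\otimes\End W,\qquad \cA=\bigcup_r\cA_r\subset\cB=\bigcup_r\cB_r .
\]
Traces and partial traces in this subsection are normalised, and $\langle a,b\rangle=\Tr a^\dagger b$. Let $s$ be the shift $V_j\to V_{j+1}$, which leaves $\End W$ fixed. Its adjoint $s^*$ traces out $V_1$ and shifts back. For $b\in\cB$ and $x\in\cA_r$ define
\[
\sigma b=L_1\,s(b)\,L_1^{-1},\qquad \theta x=(L_1\cdots L_r)\,x\,(L_1\cdots L_r)^{-1},\qquad \delta x=\theta x-x .
\]
The value of $\theta x$ does not depend on $r$. Both $\sigma$ and $\theta$ are isometric $*$-homomorphisms, and $\sigma^*b=s^*(L_1^{-1}bL_1)$. On $\cA$ we have
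\begin{equation}\label{eq:basic}
\sigma=s,\qquad \sigma\theta=\theta s,\qquad \sigma^*\theta=\theta s^* .
\end{equation}
Eq.~\eqref{eq:cont} now reads
\begin{equation}\label{eq:S2}
\delta h=(1-\sigma)k,\qquad h\in\cA_2,\quad k\in\cB_1 .
\end{equation}

Two $*$-algebras measure the reducibility of $L$:
\[
\cG=\ker\delta\subset\cA,\qquad \cW=\ker(1-\sigma)\subset\cB .
\]
If $w\in\cW\cap\cB_r$, then $w=\sigma^{*r}w\in\End W$. So $\cW$ consists of the operators on $W$ that commute with $L$. It follows that
\begin{equation}\label{eq:perp}
\cW\perp\delta\cA+(1-\sigma)\cB .
\end{equation}

\begin{lemma}\label{lem:glider}
If $h\in\cA_2$ is orthogonal to $\cG\cap\cA_2$, then $s^jh\perp\cG$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $g\in\cG\cap\cA_r$, and let $E$ be the partial trace over $V_r$. It suffices to show that $s^*g$ and $Eg$ lie in $\cG$, since repeating these operations reduces $\langle s^jh,g\rangle$ to a product with an element of $\cG\cap\cA_2$.

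By \eqref{eq:basic}, $\sigma^*g=\sigma^*\theta g=\theta s^*g$, which has norm $\|s^*g\|$. Since $\sigma=s$ on $\cA$, the orthogonal projection of $\sigma^*g$ onto $\cA$ is $s^*g$. A vector with the same norm as its projection equals that projection, so $\theta s^*g=s^*g$.

Next put $\Lambda=L_1\cdots L_{r-1}$, so that $\Lambda^{-1}g\Lambda=L_rgL_r^{-1}$. Tracing out $V_r$ gives $\Lambda^{-1}(Eg)\Lambda$, of norm $\|Eg\|$. Tracing out $W$ as well gives $Eg$, as one sees from the right-hand side. Hence $\Lambda^{-1}(Eg)\Lambda=Eg$.
\end{proof}

The next lemma says that a conserved density with a trivial current is itself trivial, up to $\cG$. The normalisation in its proof is Gordin's martingale decomposition \cite{Gordin}.

\begin{lemma}\label{lem:flux}
Let $x\in\cA$ and $\omega\in\delta\cA+(1-\sigma)\cB$ satisfy $\delta x=(1-\sigma)\omega$. Then $x\in\cG+(1-s)\cA$.
\end{lemma}

\begin{proof}
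We may assume $\Tr x=0$. For any $y\in\cA$, the hypotheses are preserved when $(x,\omega)$ is replaced by $(x-(1-s)y,\ \omega-\delta y)$. Choosing the finite sum $y=-\sum_{j\ge1}s^{*j}x$, we may assume $s^*x=0$. We show that then $\omega=0$, which gives $x\in\cG$. Note that $\Tr\omega=0$ by \eqref{eq:perp}.

Iterating $x+\omega=\theta x+\sigma\omega$ gives
\[
Z_n:=\omega+\sum_{j=0}^{n-1}s^jx=\sum_{j=0}^{n-1}\theta s^jx+\sigma^n\omega .
\]
Since $s^jx\perp\cB_r$ for $j\ge r$, the functional $\phi(b)=\lim_n\langle Z_n,b\rangle$ is well defined on $\cB$. We have $Z_{n+1}=\theta x+\sigma Z_n$ and $\sigma^*\theta x=\theta s^*x=0$. Therefore $\phi\circ\sigma=\phi$.

Let $y\in\cA$. For large $n$ the operator $s^{*n}y$ is a scalar, so $\langle\sigma^n\omega,\theta y\rangle=\langle\omega,\theta s^{*n}y\rangle=0$. Use the second expression for $Z_n$ on $\theta y$ and the first on $y$. This gives
\[
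\phi(\delta y)=-\langle\omega,y\rangle .
\]
But $\phi(\delta y)=\phi(\delta s^my)=-\langle\omega,s^my\rangle$, which vanishes for large $m$ because $\omega$ is traceless. So $\phi$ vanishes on $\delta\cA+(1-\sigma)\cB$, and $\omega\perp\cA$. Hence $0=\phi(\omega)=\|\omega\|^2$.
\end{proof}

\begin{lemma}\label{lem:StoR}
Let $L(u)$ be unitary and $h(u)$ Hermitian, both analytic and satisfying \eqref{eq:S}. If $h(u)\perp\cG\cap\cA_2$ for every $u$, then $h$ satisfies \eqref{eq:R}.
\end{lemma}

\begin{proof}
\emph{Step 1: the boost.} Put $h_j=s^{j-1}h$, $\kappa_j=\sigma^{j-1}k$ and $B=\sum_{j\ge1}jh_j$. On analytic functions with values in some $\cB_r$ define
\[
Db=b'-\ii[B,b],\qquad \cH b=\ii\Big[k+\sum_{j\ge1}h_j,\ b\Big].
\]
Only finitely many terms contribute. By \eqref{eq:S2}, $\theta h_j=h_j+\kappa_j-\kappa_{j+1}$. For $x\in\cA_r$ the operator $\kappa_{r+1}$ commutes with $\theta x$, and
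\[
(\theta x)'=\theta x'-\ii[\kappa_1+\dots+\kappa_r,\theta x],\qquad (\sigma b)'=\sigma b'-\ii[k,\sigma b].
\]
From these formulas we obtain
\begin{equation}\label{eq:calc}
\begin{aligned}
D\delta&=\delta D\ \text{ on }\cA, &\qquad \cH\delta&=\delta\cH\ \text{ on }s\cA,\\
D\sigma&=\sigma D-\cH\sigma\ \text{ on }\cB, & \cH\sigma&=\sigma\cH\ \text{ on }\sigma\cB .
\end{aligned}
\end{equation}
The first identity uses $\sum_{j\le r}j(\kappa_j-\kappa_{j+1})=\sum_{j\le r}\kappa_j-r\kappa_{r+1}$. The second uses $\sum_{j\le r}(\kappa_j-\kappa_{j+1})=k-\kappa_{r+1}$ and the fact that $k$ commutes with $s\cA$. The third uses $sB=B-\sum_jh_j$. For the fourth, $(\cH\sigma-\sigma\cH)b=\ii[\theta h,\sigma b]$, and $\theta h$ commutes with $\sigma^2\cB$.

\emph{Step 2: $H$ commutes with $\cG$.} Let $g\in s\cG$. Then $\cH g\in\cG$ by \eqref{eq:calc}, so $[g,(\cH g)^\dagger]\in\cG$. By Lemma~\ref{lem:glider},
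\[
\|\cH g\|^2=\ii\sum_j\Tr\big(h_j\,[g,(\cH g)^\dagger]\big)=0 .
\]

\emph{Step 3: $H$ commutes with every conserved family.} Let $x(u)\in s\cA$ and $\omega(u)\in\sigma\cB$ be analytic, with $\delta x=(1-\sigma)\omega$ for all $u$. Applying $\cH$ and $D$ and using \eqref{eq:calc}, we find
\begin{equation}\label{eq:key}
\delta\cH x=(1-\sigma)\cH\omega,\qquad \delta Dx=\cH\omega+(1-\sigma)(D\omega-\cH\omega).
\end{equation}
The second equation shows that $\cH\omega\in\delta\cA+(1-\sigma)\cB$. Lemma~\ref{lem:flux}, applied to the first, gives $\cH x=g+(1-s)y$ with $g\in\cG$.

On a large ring, let $X$ be the sum of the translates of $x$. Then $\ii[H,X]$ is the sum of the translates of $g$, which commutes with $H$ by Step 2. Since $H$ is Hermitian, $[H,[H,X]]=0$ implies $[H,X]=0$.

\emph{Step 4: $Q$ is conserved.} Take $x=h_2$ and $\omega=\kappa_2$ in \eqref{eq:key}. Here $\cH h_2=(1-s)y$ with $y=\ii[h_1,h_2]$. So the first equation gives $\cH\omega-\delta y\in\cW$. By the second equation and \eqref{eq:perp}, this difference is also orthogonal to $\cW$. Hence $\cH\omega=\delta y$, and
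\[
\delta q=(1-\sigma)(D\omega-\cH\omega),\qquad q:=Dh_2-y=h_2'-2\ii[h_1,h_2]+3\ii[h_2,h_3].
\]
The translates of $q$ sum to $Q$. Step 3, applied to $sq$, gives $[H,Q]=0$.
\end{proof}

\subsection{Construction of the Lax operator}

Let $L_0$ be unitary with $\cW=\C$. For all unitary $L$ near $L_0$, the map $1-\sigma$ is injective on the traceless elements of $\cB_1$. So for Hermitian $h(u)$ there is a unique traceless $k(L,u)\in\cB_1$ that minimises $\|\delta h(u)-(1-\sigma)k\|$. It is Hermitian and analytic in $(L,u)$. The equation
\begin{equation}\label{eq:ODE}
L'=-\ii\,k(L,u)\,L,\qquad L(u_0)=L_0,
\end{equation}
therefore has an analytic unitary solution near $u_0$.

\begin{lemma}\label{lem:ext}
Suppose that $h$ satisfies \eqref{eq:R}, that $u_0$ is ordinary, and that $L_0$ satisfies \eqref{eq:cont} with $h(u_0)$ and some $k$. Then the solution of \eqref{eq:ODE} satisfies \eqref{eq:S}.
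\end{lemma}

\begin{proof}
The defect $\Sigma(u)=\delta h-(1-\sigma)k$ vanishes at $u_0$ and is orthogonal to $(1-\sigma)\cB_1$ for each $u$. Suppose that it is not identically zero. With $\epsilon=u-u_0$, write $\Sigma=\epsilon^m\Omega+O(\epsilon^{m+1})$, where $m\geq1$ and $\Omega\ne0$. Then $\Omega\perp(1-\sigma)\cB_1$ at $u_0$.

On a large ring put $t=\Tr_WL_1(u_1)\cdots L_\ell(u_\ell)$, $\partial_j=\partial/\partial u_j$ and $a_j=\ii[h_j,\,\cdot\,]$. When $u_j=u_{j+1}=u$, with the other parameters arbitrary,
\begin{equation}\label{eq:def}
a_jt=(\partial_j-\partial_{j+1})t+e_j .
\end{equation}
Here $e_j$ is $t$ with $L_jL_{j+1}$ replaced by $-\ii\Sigma_{j,j+1}L_jL_{j+1}$. Setting all parameters equal to $u$ and summing gives
\begin{equation}\label{eq:Ht}
\ii[H,t]=\sum_je_j=\epsilon^mC+O(\epsilon^{m+1}),
\end{equation}
which defines $C$.

Next we compute $[Q,t]$. By \eqref{eq:def} and its derivatives in $u_{j-1}$ and $u_{j+2}$, up to terms $O(\epsilon^m)$,
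\begin{align*}
\sum_j[a_j,a_{j+1}]t&=\sum_ja_j(\partial_j+\partial_{j+1}-\partial_{j-1}-\partial_{j+2})t\\
&=\sum_ja_j(\partial_j+\partial_{j+1})t-\sum_j(\partial_{j-1}+\partial_{j+2})(\partial_j-\partial_{j+1})t .
\end{align*}
The last sum vanishes on the ring. Differentiating \eqref{eq:def} in the common value of $u_j$ and $u_{j+1}$, and summing over $j$, gives
\[
\ii[H',t]+\sum_ja_j(\partial_j+\partial_{j+1})t=m\epsilon^{m-1}C+O(\epsilon^m).
\]
Hence $\ii[Q,t]=m\epsilon^{m-1}C+O(\epsilon^m)$.

By \eqref{eq:R} and \eqref{eq:Ht}, $[H,[Q,t]]=[Q,[H,t]]=O(\epsilon^m)$. Thus $C$ commutes with $H(u_0)$. On the other hand, $\Pi(u)[H,t]\Pi(u)=0$ for every spectral projection $\Pi(u)$ of $H(u)$. These projections are analytic at $u_0$, so \eqref{eq:Ht} gives $\Pi(u_0)C\,\Pi(u_0)=0$. Therefore $C=0$ on every large ring.

Lemma~\ref{lem:tele}(b) of the Appendix now gives $\Omega L_1L_2=\eta_1L_2-L_1\eta_2$ at $u_0$, for some $\eta\in\cB_1$. This means $\Omega=(1-\sigma)(\eta L_0^{-1})$. So $\Omega$ is orthogonal to itself, a contradiction.
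\end{proof}

\subsection{The Yang--Baxter relations}

\begin{lemma}\label{lem:RLL}
Let $R(u,v)$ on $J\times J$ and $L(u)$ on $J$ be analytic and unitary, with $J$ an interval and $R(v,v)=P$. Suppose that $L$ and each $R(\,\cdot\,,v)$ satisfy \eqref{eq:S} with the same $h(u)$. Then \eqref{eq:RLL} holds.
\end{lemma}

\begin{proof}
We first reduce to the irreducible case. Choose a subinterval on which $\dim\cW$ is constant, and let $w(u)\in\cW$ be an analytic section. Differentiating $\sigma w=w$ gives $\ii[k,w]=(\sigma-1)w'$, which is orthogonal to $\cW$. The commutator of \eqref{eq:S2} with $w$ gives $(1-\sigma)[k,w]=0$, so $[k,w]\in\cW$. Hence $[k,w]=0$ and $w'\in\cW$.

It follows that $\cW$ is constant on the subinterval. By analyticity it commutes with $L(u)$ on all of $J$. Decomposing $W$ by minimal projections of this algebra, we may assume that $\cW=\C$ on the subinterval.

Let $\Delta(u,v)$ be the left side of \eqref{eq:RLL} minus the right side. It vanishes at $u=v$. If it is not identically zero, then
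\[
\Delta=(u-v)^m\,\omega(v)L_1(v)L_2(v)+O\big((u-v)^{m+1}\big),\qquad m\ge1,\quad \omega\not\equiv0 .
\]
Put $X=S_{12}(u_1,v)S_{23}(u_2,v)=P_{23}P_{13}R_{13}(u_1,v)R_{23}(u_2,v)$. The Sutherland equation for $R$ says that $(\partial_1-\partial_2)X=\ii(h_{23}X-Xh_{12})$ at $u_1=u_2=u$. Consider
\begin{align*}
Z&=X\,L_1(u_1)L_2(u_2)L_3(v)-L_1(v)L_2(u_1)L_3(u_2)\,X\\
&=\Delta_{12}(u_1,v)L_3(u_2)S_{23}(u_2,v)+S_{12}(u_1,v)L_1(u_1)\Delta_{23}(u_2,v).
\end{align*}
At $u_1=u_2=u$, the first line and the Leibniz rule give
\[
(\partial_1-\partial_2)Z=\ii(h_{23}Z-Zh_{12})=O\big((u-v)^m\big).
\]
The second line gives
\[
(\partial_1-\partial_2)Z=m(u-v)^{m-1}(\omega-\sigma\omega)L_1L_2L_3+O\big((u-v)^m\big).
\]
So $\omega(v)\in\cW$, and $\omega(v)$ is a scalar on the subinterval. The two sides of \eqref{eq:RLL} have equal determinants, and their ratio is $1+(u-v)^m\omega+\dots$. Hence $\Tr\omega=0$. Thus $\omega$ vanishes on the subinterval and therefore on $J$, a contradiction.
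\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resh}]
We may take $h$ traceless, since multiplying $R$ by $\exp(-\ii\int_v^uf)$ adds the scalar $f$ to its density.

Suppose that $h$ is the density of $R$. Then $L=R(\,\cdot\,,v)$ satisfies \eqref{eq:S}. For $L=P$ we have $\delta x=x_{W1}-x_{12}$ on $\cA_2$. So $\cG\cap\cA_2=\C$ at $u=v$, and hence for $u$ near $v$. Lemma~\ref{lem:StoR} gives \eqref{eq:R}.

Conversely, assume \eqref{eq:R}. Take $W=V$ and $L_0=P$. Then $\cW=\C$, and \eqref{eq:cont} holds for any $h$ with $k_1=h_{W1}$. Let $R(u,v)$ be the solution of \eqref{eq:ODE} with $u_0=v$. It is unitary and jointly analytic on $J\times J$, for a small interval $J$ around any given point. It satisfies $R(v,v)=P$ and has density $h$. If $h$ is constant, then \eqref{eq:ODE} is autonomous and $R$ depends only on $u-v$.

By Lemma~\ref{lem:ext}, $R(\,\cdot\,,v)$ satisfies \eqref{eq:S} for ordinary $v$, and hence for all $v$ by continuity. Lemma~\ref{lem:RLL} with $L=R(\,\cdot\,,w)$ gives \eqref{eq:YBE}. This proves (i).

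For (ii), decompose $W$ by minimal projections of the algebra $\cW$ of $L_0$. Each block has $\cW=\C$ and satisfies \eqref{eq:cont} with the corresponding diagonal block of $k$. Apply Lemma~\ref{lem:ext} to each block, take the direct sum, and use Lemma~\ref{lem:RLL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Differentiating \eqref{eq:RLL} shows that (b) implies (a).

Assume (a). Outside a discrete set, the map $\delta:\cA_2\to\cB_2$ has constant rank and \eqref{eq:S2} is solvable. There the solution $h(u)$ of least norm is analytic and orthogonal to $\cG\cap\cA_2$. It is Hermitian, because $h^\dagger$ is a solution of the same norm. By Lemma~\ref{lem:StoR} it satisfies \eqref{eq:R}. Theorem~\ref{thm:resh}(i) provides a regular unitary R matrix with density $h$, and Lemma~\ref{lem:RLL} shows that $L$ is a Lax operator of it. The last statement is Proposition~\ref{prop:geom}.
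\end{proof}

\section{Example: obstructions of arbitrarily high order}
\label{sec:example}

Condition \eqref{eq:R} is imposed on an interval. When $h$ is constant it reduces to the single equation \eqref{eq:R0}. We now show that in general it cannot be replaced by its Taylor expansion to any fixed order.

\begin{theorem}\label{thm:nogo}
For every $m\ge1$ there are a space $V$ and a Hermitian polynomial $h(u)$ on $V\otimes V$ with the following properties. On every large ring $[H(u),Q(u)]=O(u^m)$. Yet $h(0)$ is not a value of the density of any regular unitary R matrix, of difference form or not.
\end{theorem}

\begin{proof}
\emph{The model.} Let $K=m+1$. Each site consists of qubits $p=0,\dots,2K$, with lowering operators $b_p$, occupations $n_p=b_p^\dagger b_p$ and particle number $N=\sum_pn_p$. Put
\[
d(0)=0,\qquad d(p)=1\ \ (1\le p\le K),\qquad d(p)=2\ \ (K<p\le2K).
\]
\emph{Block} $x$ consists of qubit $p$ of site $x+d(p)$, for all $p$. Different blocks are disjoint. On a block define
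\[
a=b_0^\dagger b_1+b_1^\dagger b_0+\nu n_0,\qquad c=\sum_{p=1}^{2K-1}\big(b_p^\dagger b_{p+1}+b_{p+1}^\dagger b_p\big)+\nu\sum_{p=1}^{2K}n_p .
\]
Let $a(u)$ be the Taylor polynomial of degree $m$ of $e^{\ii uc}ae^{-\ii uc}$. The coefficient of $u^j$ acts only on qubits $p\le j+1\le K$. Hence
\[
h_{x,x+1}(u)=a_x(u)+c_{x-1}
\]
acts only on sites $x$ and $x+1$, where the subscripts on the right label blocks. Operators on different blocks commute, so
\[
Q(u)=\sum_x\big(a'(u)+\ii[a(u),c]\big)_x=O(u^m).
\]
This proves the first claim.

Write $H=H(0)$. We choose the real number $\nu$ so that, on every ring, sectors with different total particle number have disjoint spectra. Only countably many values are excluded.

\emph{Reduction to one particle.} Suppose that a regular unitary R matrix has density $h(0)$ at the point $0$. Put $W=V$, $L(v)=R(0,v)$ and $t(v)=\Tr_WL_1(v)\cdots L_\ell(v)$. By \eqref{eq:S}, $t(v)$ commutes with $H$, and therefore with the total particle number. Moreover $t(0)$ is the left shift and $t'(0)=\ii Ht(0)$.

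For small $v$ we have $\cW=\C$. Lemma~\ref{lem:tele}(a), with $\xi=[N,L]$, gives an operator $q$ on $W$ such that $[L,N+q]=0$. It is unique up to a scalar, so it can be chosen Hermitian and analytic in $v$, with $q=N$ at $v=0$. Its lowest eigenvalue is simple. We shift this eigenvalue to zero and call the unit eigenvector $\chi$.

Let $|0\rangle\in V$ be the empty state. The vector $|0\rangle\otimes\chi$ spans the kernel of $N+q$. After multiplying $L$ by a phase, we may assume that $L$ fixes it. Then
\[
\langle0|L|0\rangle=|\chi\rangle\langle\chi|+A_\perp,
\]
where $A_\perp$ acts on $\chi^\perp$ and is $O(v)$.

Let $V^{(1)}$ be the one-particle subspace of $V$ and $W^{(1)}=\ker(q-1)$. On $(V^{(1)}\otimes\chi)\oplus(|0\rangle\otimes W^{(1)})$ the operator $L$ is a unitary block matrix
$\left(\begin{smallmatrix}\mathsf D&\mathsf C\\ \mathsf B&\mathsf A\end{smallmatrix}\right)$ with $\mathsf A=O(v)$. Define
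\[
\tau(z)=\mathsf D+z\,\mathsf C(1-z\mathsf A)^{-1}\mathsf B=\sum_{j\ge0}\tau_jz^j .
\]
This function is analytic on the closed unit disc. It is unitary on the circle, because
\[
1-\tau^\dagger\tau=(1-|z|^2)\,\mathsf B^\dagger(1-\bar z\mathsf A^\dagger)^{-1}(1-z\mathsf A)^{-1}\mathsf B .
\]

Let $|x,p\rangle$ be the state with one particle, in qubit $p$ of site $x$. In the trace defining $t$, replace the long product of factors $\langle0|L|0\rangle$ by $|\chi\rangle\langle\chi|$. This gives
\[
\langle x-j,p|\,t\,|x,p'\rangle=(\tau_j)_{pp'}+O\big(\|A_\perp\|^{\ell-|j|-1}\big),
\]
with $\tau_j=0$ for $j<0$. In the same convention, $H$ has the symbol $M(z)=z^{-d}\,\mathsf J\,z^{d}$. Here $d=\mathrm{diag}(d(p))$, and $\mathsf J$ is $\nu$ plus the adjacency matrix of the path $0,1,\dots,2K$. Letting $\ell\to\infty$, we obtain
\begin{equation}\label{eq:symbol}
[\tau(z),M(z)]=0,\qquad \tau(z)=z\big(1+\ii v(M(z)+\text{const})+O(v^2)\big).
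\end{equation}

\emph{Rigidity.} The matrix $\mathsf J$ has simple real eigenvalues $\lambda_0,\dots,\lambda_{2K}$. Let $\Pi_i$ be its eigenprojections and $e_p$ the standard basis. Then $\Pi_ie_0\neq0$ for all $i$, and
\[
\mathrm{span}(e_0,\dots,e_K)=\{f(\mathsf J)e_0:\ \deg f\le K\}.
\]
By \eqref{eq:symbol}, $\tilde\tau:=z^d\tau z^{-d}$ commutes with $\mathsf J$, so $\tilde\tau(z)=\sum_i\varphi_i(z)\Pi_i$.

Each $\varphi_i$ is an eigenvalue of $\tau$. It is therefore bounded near $z=0$, analytic on the disc, and unimodular on the circle. For small $v$ it is close to $z$ on the circle, so it has winding number one. Hence it is an automorphism of the disc.

The entry $\tilde\tau_{p0}=z^{d(p)}\tau_{p0}$ vanishes to order at least $d(p)$ at $z=0$. Thus $\tilde\tau(0)e_0\in\C e_0$, which forces all $\varphi_i(0)$ to have a common value $\alpha$. Also $\partial_z\tilde\tau(0)e_0\in\mathrm{span}(e_0,\dots,e_K)$, so $\varphi_i'(0)=f(\lambda_i)$ for a polynomial $f$ of degree at most $K$.

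For an automorphism of the disc, $|\varphi_i'(0)|=1-|\alpha|^2$. The real polynomial $|f(\lambda)|^2$, of degree at most $2K$, therefore takes the same value at $2K+1$ points. So $f$ is constant. All the $\varphi_i$ then have the same value and derivative at $0$, and they coincide. Thus $\tau(z)$ is a scalar for all small $v$. This contradicts \eqref{eq:symbol}, since $M(z)$ is not a scalar.
\end{proof}

{\bf Remark.} The identity gate, $L_0=P$, satisfies \eqref{eq:cont} for every $h$. So the theorem also shows that a solution of the continuity equation for a single gate need not extend to a Baxterisation with that density, even if \eqref{eq:R} holds to high order. The Hamiltonian of the example is a sum of commuting blocks and has many conserved quantities. What it lacks is a regular unitary R matrix on $V\otimes V$.

\section{Conclusion}

For unitary gates and regular R matrices, the Yang--Baxter equation in the Floquet Baxterisation is equivalent to one linear continuity equation along a family of gates. The R matrix is recovered by solving the ordinary differential equation \eqref{eq:ODE}. In the difference-form case a single gate can be tested by finitely many polynomial equations. Outside that case no truncation of the Reshetikhin condition works in all local dimensions.

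Our R matrices are constructed only for nearby spectral parameters, and we have not studied their global continuation. We also have no criterion for non-regular R matrices. It would be natural to look for an analogous first-order criterion for the boundary gates of the open circuits in \cite[Theorem 2]{MGK}.

\appendix
\section{Vanishing sums of matrix product operators}

Statements of the following type are familiar for injective matrix product states \cite{Cirac}. We give a proof that needs only irreducibility.

\begin{lemma}\label{lem:tele}
Let $L$ be unitary with $\cW=\C$. Sums over $j$ below are cyclic.
\begin{enumerate}
\item[(a)] If $\xi\in\cB_1$ and $\sum_j\Tr_W(L_1\cdots L_{j-1}\,\xi_j\,L_{j+1}\cdots L_\ell)=0$ for all large $\ell$, then $\xi=[X,L]$ for some $X\in\End W$.
\item[(b)] If $F\in\cB_2$ and $\sum_j\Tr_W(L_1\cdots L_{j-1}\,F_{j,j+1}\,L_{j+2}\cdots L_\ell)=0$ for all large $\ell$, then $F=\eta_1L_2-L_1\eta_2$ for some $\eta\in\cB_1$.
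\end{enumerate}
\end{lemma}

\begin{proof}
Expand in a basis of $\End V$, so that $L$, $\xi$ and $F$ have components $A^\alpha$, $\xi^\alpha$ and $F^{\alpha\beta}$ in $\End W$. For a word $w=\alpha_1\cdots\alpha_p$ put $A(w)=A^{\alpha_1}\cdots A^{\alpha_p}$, with $A(\emptyset)=1$, and extend linearly to combinations of words.

Both $1$ and $L^\dagger=L^{-1}$ are polynomials in $L$ without constant term. So the $A(w)$ with $w$ nonempty span a unital $*$-algebra. Its commutant is $\cW=\C$, so it equals $\End W$. Fix a combination $e$ of nonempty words with $A(e)=1$. Multiplying by powers of $e$ shows that words longer than any given length still span $\End W$.

(a) Let $\Psi(w)=\sum_jA^{\alpha_1}\cdots\xi^{\alpha_j}\cdots A^{\alpha_p}$. The hypothesis says that $\Tr\Psi(w)=0$ for long words. If $A(\rho)=0$, then $0=\Tr\Psi(\rho w)=\Tr\big(\Psi(\rho)A(w)\big)$ for all long $w$, so $\Psi(\rho)=0$. Hence $\Psi$ descends to a derivation of $\End W$, and every such derivation is inner.

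(b) Let $\Phi(w)=\sum_{j=1}^{p-1}A^{\alpha_1}\cdots F^{\alpha_j\alpha_{j+1}}\cdots A^{\alpha_p}$. Suppose that $A(\rho)=0$, and evaluate the hypothesis on $\alpha\rho\beta w$ with $w$ long. Every term in which $F$ does not lie within $\alpha\rho\beta$ contains the factor $A(\rho)$. So $\Tr\big(\Phi(\alpha\rho\beta)A(w)\big)=0$, and therefore $\Phi(\alpha\rho\beta)=0$.

Taking $\rho=e-\emptyset$ gives $F^{\alpha\beta}=\Phi(\alpha e\beta)$. In each term on the right, $F$ misses $\alpha$ or misses $\beta$. Hence $F=\eta_1L_2+L_1\zeta_2$ for some $\eta,\zeta\in\cB_1$. Now $\xi=\eta+\zeta$ satisfies the hypothesis of (a), so $\eta+\zeta=[X,L]$. This gives
\[
F=(\eta+LX)_1L_2-L_1(\eta+LX)_2 . \qedhere
\]
\end{proof}

\end{document}
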